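\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Disc}{D_{\mathbb{L}_2}^{\mathrm{C}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A scaling proof of Beck's bound]{On Beck's lower bound for the spherical cap discrepancy: a proof by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Beck's lower bound
$c_dN^{-\frac12-\frac1{2d}}$ for the spherical cap $\mathbb{L}_2$-discrepancy of
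$N$ points on $\Sd$. By scaling, the discrepancy changes only by a constant
factor when caps are replaced by tent functions of all centres and radii, and the
tents that miss the points already give the bound. The proof needs no Fourier
analysis, series expansions, positive definite kernels or special functions. It
also yields the theorem of Bilyk and Brauchart on sets of arbitrary Hausdorff
dimension. A variant with Gaussians in place of tents shows in a few lines that
their asymptotic constants, for the discrepancy and for powers of the distance,
are valid for every $N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma_d$ be the uniform probability measure on the unit sphere
$\Sd\subset\R^{d+1}$, $d\ge2$, and put
$C(\bu,t):=\{\bx\in\Sd:\bx\cdot\bu\ge t\}$. The \emph{spherical cap
$\mathbb{L}_2$-discrepancy} of a Borel probability measure $\mu$ on $\Sd$ is
\begin{equation}\label{eq:def}
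\Disc(\mu):=\left(\int_{-1}^1\int_{\Sd}
\big|\mu(C(\bu,t))-\sigma_d(C(\bu,t))\big|^2\dd\sigma_d(\bu)\dd t\right)^{1/2}.
\end{equation}
For $\mu=\frac1N\sum_{j=1}^N\delta_{\bx_j}$ we write $\Disc(\bx_1,\dots,\bx_N)$.
Beck \cite{Be} proved that, with some $c_d>0$,
\begin{equation}\label{eq:Beck}
\Disc(\bx_1,\dots,\bx_N)\ge c_d\,N^{-\frac12-\frac1{2d}}
\qquad\text{for all $N\ge1$ and $\bx_1,\dots,\bx_N\in\Sd$.}
\end{equation}

Beck used the Fourier transform, as does the more general treatment in
\cite{BCT}. Other approaches go through Gegenbauer expansions \cite{BD}, Sobolev
spaces \cite{KS}, or, for half-spaces in general, Alexander's integral-geometric
method \cite{Al,CMS}. The simplest proof known to us is that of Bilyk and
Brauchart \cite{BB}. They start from Stolarsky's invariance principle and expand
$\|\bx-\by\|$ in powers of $\bx\cdot\by$. They then need the asymptotics of the
Taylor coefficients, the non-negativity of each term (from Schur's product
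theorem), and the values and asymptotics of the moments of $\sigma_d$.

In Section~\ref{sec:proof} we prove \eqref{eq:Beck} without the expansion and
without these three ingredients. The main step is the remark that a function of
two points which is invariant under isometries and homogeneous of degree one is a
multiple of their distance. The rest is the fact that $N$ small caps cover at most
half of the sphere.

In Section~\ref{sec:dimension} we deduce from the same argument the lower bound
of \cite[Theorem~5]{BB} for sets of Hausdorff dimension $s<d$, now for every
probability measure on such a set.

In Section~\ref{sec:constant} we turn to the size of $c_d$. The best constant in
\cite{BB}, which on $\mathbb{S}^2$ is $97\%$ of the conjectured optimum \cite{Br},
is obtained there in the limit $N\to\infty$ by means of a ${}_3F_2$
transformation. We obtain it for every $N$ by integrating a polynomial.
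Section~\ref{sec:powers} does the same for Wagner's bound \cite{Wa} on sums of
powers of distances.

We close the introduction with the sources of the ideas used below.
Identity~\eqref{eq:Stolarsky} is Stolarsky's principle \cite{St}, and its
derivation is essentially the one in \cite{BrDi,BDM}. Lemma~\ref{lem:tents} is the
variance computation behind the ``micropulse'' and random ball constructions of
fractional Brownian motion \cite{CM,BEK}. Transferring the trivial discrepancy of
small sets to large sets by an integral identity goes back to Schmidt \cite{Sch},
whose bound for caps loses a factor $N^{\varepsilon}$. Bumps placed in the holes
of a point set are a standard tool in numerical integration. The closest instance
is due to Krieg and Sonnleitner \cite[Corollary~2]{KS}, whose result contains
Lemma~\ref{lem:holes} for finitely supported measures and rests on the theory of
Sobolev spaces on manifolds; see also \cite{CFFM} for Ahlfors regular reference
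measures. Sections~\ref{sec:constant} and~\ref{sec:powers} combine the
diagonal-term strategy of \cite{BB} with Schoenberg's Gaussian representation of
the distance \cite{Scho}. What we contribute is the short route to
\eqref{eq:Beck} through \eqref{eq:main}, and the validity of the constants of
\cite{BB} for all $N$. None of the cited results is used in the proofs.

\section{A scaling proof of Beck's lower bound}\label{sec:proof}

\emph{Preliminaries:} We write $A\gtrsim B$ if $A\ge cB$ with $c>0$ depending only
on $d$. Let $\omega_d$ be the surface area of $\Sd$ and let
$B_h(\bu):=\{\bx\in\Sd:\|\bx-\bu\|<h\}$. Such a cap has area of order $h^d$: there
is $b=b(d)\ge1$ with
\begin{equation}\label{eq:area}
\sigma_d(B_h(\bu))\le b\,h^d\quad(h>0),\qquad\qquad
\sigma_d(B_h(\bu))\ge h^d/b\quad(0<h\le1).
\end{equation}
Throughout, $\nu:=\mu-\sigma_d$. Since $\nu$ has total mass zero, expanding the
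square on the right shows that every bounded real Borel function $f$ satisfies
\begin{equation}\label{eq:square}
\Big(\int f\dd\nu\Big)^2
=-\frac12\iint\big(f(\bx)-f(\by)\big)^2\dd\nu(\bx)\dd\nu(\by).
\end{equation}
We shall integrate \eqref{eq:square} over two families of functions $f$.

The first family consists of the indicators of caps. The cap $C(\bu,t)$ contains
exactly one of $\bx,\by\in\Sd$ when $t$ lies between $\bx\cdot\bu$ and
$\by\cdot\bu$. Hence
\begin{equation*}
\int_{\Sd}\int_{-1}^1
\big(\mathbf 1_{C(\bu,t)}(\bx)-\mathbf 1_{C(\bu,t)}(\by)\big)^2\dd t\dd\sigma_d(\bu)
=\int_{\Sd}|(\bx-\by)\cdot\bu|\dd\sigma_d(\bu)=2C_d\|\bx-\by\|,
\end{equation*}
where $C_d:=\frac12\int_{\Sd}|u_1|\dd\sigma_d(\bu)$. So \eqref{eq:square} gives
Stolarsky's principle
\begin{equation}\label{eq:Stolarsky}
\Disc(\mu)^2=-C_d\iint\|\bx-\by\|\dd\nu(\bx)\dd\nu(\by).
\end{equation}

The second family consists of the \emph{tents}
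\begin{equation*}
T_{\bz,r}(\bx):=\max\Big\{0,\,1-\frac{\|\bx-\bz\|}{r}\Big\},
\qquad \bz\in\R^{d+1},\ r>0.
\end{equation*}
Our first lemma says that they reproduce the distance just as the caps do.

\begin{lem}\label{lem:tents}
There is $K_d\in(0,\infty)$ such that for all $\bx,\by\in\R^{d+1}$,
\begin{equation*}
\int_0^\infty\!\!\int_{\R^{d+1}}\big(T_{\bz,r}(\bx)-T_{\bz,r}(\by)\big)^2\,
\frac{\mathrm d\bz\dd r}{r^{d+1}}=2K_d\,\|\bx-\by\|.
\end{equation*}
\end{lem}

\begin{proof}
Call the integral $F(\bx,\by)$. The difference $|T_{\bz,r}(\bx)-T_{\bz,r}(\by)|$
is at most $\min\{1,\|\bx-\by\|/r\}$, and it vanishes for $\bz$ outside two balls
of radius $r$. Thus $F(\bx,\by)$ is at most a constant times
$\int_0^\infty\min\{1,\|\bx-\by\|/r\}^2\dd r<\infty$. For $\bx\ne\by$ it is
positive, as the integrand is continuous and non-zero at $\bz=\bx$. Finally, $F$
is invariant under isometries of $\R^{d+1}$, and the substitution
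$(\bz,r)\mapsto(\lambda\bz,\lambda r)$ gives
$F(\lambda\bx,\lambda\by)=\lambda F(\bx,\by)$ for $\lambda>0$. So $F$ is a
multiple of the distance.
\end{proof}

Now integrate \eqref{eq:square} over the tents; Fubini's theorem applies because
$F$ is bounded on $\Sd\times\Sd$. The result is
$-K_d\iint\|\bx-\by\|\dd\nu(\bx)\dd\nu(\by)$, so by \eqref{eq:Stolarsky}
\begin{equation}\label{eq:main}
\Disc(\mu)^2=\frac{C_d}{K_d}\int_0^\infty\!\!\int_{\R^{d+1}}
\Big(\int T_{\bz,r}\dd\nu\Big)^2\,\frac{\mathrm d\bz\dd r}{r^{d+1}}.
\end{equation}
Unlike \eqref{eq:def}, this formula gives a large weight to small test functions.
The second lemma keeps only small tents that miss the support of $\mu$.

\begin{lem}\label{lem:holes}
Let $0<h\le1$ and $U:=\{\bu\in\Sd:\dist(\bu,\supp\mu)\ge5h\}$, where $\dist$ is
the Euclidean distance. Then $\Disc(\mu)^2\gtrsim h^{d+1}\sigma_d(U)$.
\end{lem}

\begin{proof}
Take $\bz=\lambda\bu$ with $\bu\in U$ and $1\le\lambda\le1+h$, and take
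$3h\le r\le4h$. The support of $\mu$ is at distance at least $4h$ from $\bz$, so
$T_{\bz,r}$ vanishes on it. The cap $B_h(\bu)$ lies within $2h$ of $\bz$, so
$T_{\bz,r}\ge\frac13$ on it. Therefore
\begin{equation*}
\Big|\int T_{\bz,r}\dd\nu\Big|=\int T_{\bz,r}\dd\sigma_d
\ge\tfrac13\,\sigma_d(B_h(\bu))\gtrsim h^d.
\end{equation*}
These $\bz$ fill a volume of at least $\omega_d\,\sigma_d(U)\,h$, and these $r$
fill an interval of length $h$. Hence \eqref{eq:main} gives
$\Disc(\mu)^2\gtrsim h^{2d}\cdot\sigma_d(U)h\cdot h\cdot h^{-d-1}
=h^{d+1}\sigma_d(U)$.
\end{proof}

Given $N$ points, choose $h$ so that $Nb\,(5h)^d=\frac12$; then $h\le1$. By
\eqref{eq:area} the caps $B_{5h}(\bx_j)$ cover at most half of the sphere, so
$\sigma_d(U)\ge\frac12$ and
\begin{equation*}
\Disc(\bx_1,\dots,\bx_N)^2\gtrsim h^{d+1}\gtrsim N^{-1-\frac1d}.
\end{equation*}
This proves \eqref{eq:Beck}. \qed

\begin{rmk}
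Indicators of balls cannot replace the tents. For them the inner integral in
Lemma~\ref{lem:tents} is the volume of a symmetric difference, of order
$r^d\|\bx-\by\|$ for large $r$, and the integral over $r$ diverges
logarithmically. The Lipschitz bound on the tents removes this divergence.
\end{rmk}

\section{Curves and sets of Hausdorff dimension $s$}\label{sec:dimension}

Lemma~\ref{lem:holes} depends on $\mu$ only through its support, so it applies to
any set that can be covered by few small caps. Let $\mathcal H_s$ be the
$s$-dimensional Hausdorff measure. A set $X\subset\Sd$ is \emph{lower
Ahlfors--David regular} with constant $a>0$ if
\begin{equation}\label{eq:ADR}
\mathcal H_s(X\cap B_h(\bx))\ge a\,h^s\qquad\text{for all $\bx\in X$ and $0<h<1$.}
\end{equation}

\begin{thm}\label{thm:s}
Let $0\le s<d$. There is $c_{d,s}>0$ such that, whenever $X\subset\Sd$ satisfies
\eqref{eq:ADR} and $0<\mathcal H_s(X)<\infty$, every Borel probability measure
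$\mu$ supported in $\overline X$ obeys
\begin{equation*}
\Disc(\mu)\ge c_{d,s}\left(\frac{\mathcal H_s(X)}{a}\right)^{-\frac{d+1}{2(d-s)}}.
\end{equation*}
\end{thm}

\begin{rmk}
Taking for $\mu$ the normalized restriction of $\mathcal H_s$ to $X$ gives
\cite[Theorem~5]{BB}.
\end{rmk}

\begin{proof}
Put $L:=\mathcal H_s(X)/a$. Letting $h\to1$ in \eqref{eq:ADR} shows that $L\ge1$.
Define $h\in(0,1)$ by $7^db\,L\,h^{d-s}=\frac12$, and choose a maximal subset of
$X$ with mutual distances at least $2h$. The caps of radius $h$ about its points
are disjoint, so by \eqref{eq:ADR} it has at most $Lh^{-s}$ points. By maximality
the caps of radius $2h$ about these points cover $X$, so those of radius $7h$
cover $\Sd\setminus U$. Thus $\sigma_d(U)\ge1-Lh^{-s}\,b\,(7h)^d=\frac12$, and
Lemma~\ref{lem:holes} gives
\begin{equation*}
\Disc(\mu)^2\gtrsim h^{d+1}=\big(2\cdot7^db\,L\big)^{-\frac{d+1}{d-s}}.\qedhere
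\end{equation*}
\end{proof}

For $h<1$, a curve of length $\ell\ge1$ is covered by at most $2\ell/h$ caps of
radius $2h$, centred along the curve at steps of length $h$. The same computation
with $s=1$ and $L=2\ell$ then gives the following.

\begin{cor}
Every Borel probability measure $\mu$ supported on a rectifiable curve in $\Sd$
of length $\ell\ge1$ satisfies $\Disc(\mu)\gtrsim\ell^{-\frac{d+1}{2(d-1)}}$.
\end{cor}

\section{Refinements: an explicit constant for every $N$}\label{sec:constant}

Tents make the integrals easy to bound, while Gaussians make them easy to
evaluate. The resulting second proof of \eqref{eq:Beck} takes only
\eqref{eq:Stolarsky} from Section~\ref{sec:proof}. Note that
$C_d=\frac{\omega_{d-1}}{\omega_d}\int_0^{\pi/2}\cos\theta\sin^{d-1}\theta\dd\theta
=\frac{\omega_{d-1}}{d\,\omega_d}$, as in \cite{BB}.

\begin{thm}\label{thm:constant}
For all $d\ge2$, $N\ge1$ and $\bx_1,\dots,\bx_N\in\Sd$,
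\begin{equation}\label{eq:constant}
\Disc(\bx_1,\dots,\bx_N)\ge
\sqrt{\frac{C_d\,\omega_d^{1/d}}{\pi}\,\frac{d}{d+1}}\;N^{-\frac12-\frac1{2d}}.
\end{equation}
\end{thm}

Put $G_h(\bx):=e^{-\pi\|\bx\|^2/h^2}$ for $h>0$. We need three routine integrals,
which are checked in Appendix~\ref{app:gauss}.

\begin{lem}\label{lem:gauss}
Let $d\ge2$, $h>0$, $0<\alpha<2$ and $\bx,\by\in\Sd$. Then
\begin{gather}
\int_0^\infty\big(1-G_r(\bx-\by)\big)\,\alpha r^{\alpha-1}\dd r
=\pi^{\alpha/2}\,\Gamma\big(1-\tfrac\alpha2\big)\,\|\bx-\by\|^\alpha,
\label{eq:g1}\\
G_h(\bx-\by)=\Big(\frac2h\Big)^{d+1}\int_{\R^{d+1}}
G_h(\bx-\bz)^2\,G_h(\by-\bz)^2\dd\bz,\label{eq:g2}\\
g(h):=\int_{\Sd}G_h(\bx-\bu)\dd\sigma_d(\bu)\le\frac{h^d}{\omega_d}.\label{eq:g3}
\end{gather}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Let $Q(h):=\iint G_h(\bx-\by)\dd\nu(\bx)\dd\nu(\by)$. By \eqref{eq:g2}, $Q(h)$ is
the integral of a square, so $Q(h)\ge0$. Since $g(h)$ does not depend on $\bx$,
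expanding $\nu=\mu-\sigma_d$ and keeping the terms $j=k$ also gives
\begin{equation}\label{eq:Q}
Q(h)=\frac1{N^2}\sum_{j,k=1}^NG_h(\bx_j-\bx_k)-g(h)\ge\frac1N-\frac{h^d}{\omega_d}.
\end{equation}
As $\nu$ has mass zero, we may replace $G_h$ by $G_h-1$ in the definition of $Q$.
Then \eqref{eq:Stolarsky}, \eqref{eq:g1} with $\alpha=1$, and Fubini's theorem
give, with $H:=(\omega_d/N)^{1/d}$,
\begin{equation*}
\frac{\pi}{C_d}\,\Disc(\bx_1,\dots,\bx_N)^2=\int_0^\infty Q(h)\dd h
\ge\int_0^H\Big(\frac1N-\frac{h^d}{\omega_d}\Big)\dd h
=\frac{d}{d+1}\,\frac HN.\qedhere
\end{equation*}
\end{proof}

\begin{rmk}
The constant in \eqref{eq:constant} is exactly the asymptotic constant $c_d^{***}$
of \cite[Section~5.2]{BB}. It exceeds the constant $c_d^*$ given for all $N$ in
\cite[Section~5.1]{BB} (see also \cite[Appendix~B]{BDP}) by the factor
$\sqrt2\,(2d+2)^{1/(2d)}$. On $\mathbb S^2$ it equals
$(3\sqrt\pi)^{-1/2}=0.4336\ldots$, while $c_2^*=0.1959\ldots$ and the conjectured
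optimal asymptotic constant is $0.4467\ldots$.
\end{rmk}

\section{Other powers of the Euclidean distance}\label{sec:powers}

Changing the weight in the last integral gives Wagner's bound \cite{Wa}. The
constant below is the asymptotic constant $c_{\alpha,d}^{\mathrm{asymp}}$ of
\cite[Section~6]{BB}.

\begin{prop}
For all $d\ge2$, $0<\alpha<2$, $N\ge1$ and $\bx_1,\dots,\bx_N\in\Sd$,
\begin{equation*}
\iint\|\bx-\by\|^\alpha\dd\sigma_d(\bx)\dd\sigma_d(\by)
-\frac1{N^2}\sum_{j,k=1}^N\|\bx_j-\bx_k\|^\alpha
\ge\frac{\omega_d^{\alpha/d}}{\pi^{\alpha/2}\,\Gamma(1-\frac\alpha2)}\,
\frac{d}{d+\alpha}\,N^{-1-\frac\alpha d}.
\end{equation*}
\end{prop}

\begin{proof}
Call the left-hand side $S_\alpha$. Since $\int\|\bx-\by\|^\alpha\dd\sigma_d(\by)$
does not depend on $\bx\in\Sd$, we have
$S_\alpha=-\iint\|\bx-\by\|^\alpha\dd\nu(\bx)\dd\nu(\by)$. By \eqref{eq:g1},
\eqref{eq:Q} and $Q\ge0$,
\begin{equation*}
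\pi^{\alpha/2}\,\Gamma\big(1-\tfrac\alpha2\big)S_\alpha
=\int_0^\infty\! Q(h)\,\alpha h^{\alpha-1}\dd h
\ge\int_0^H\!\Big(\frac1N-\frac{h^d}{\omega_d}\Big)\alpha h^{\alpha-1}\dd h
=\frac{d}{d+\alpha}\,\frac{H^\alpha}{N},
\end{equation*}
where again $H=(\omega_d/N)^{1/d}$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

\begin{proof}
For \eqref{eq:g1} we may assume $\rho:=\|\bx-\by\|>0$. Write
$1-G_r(\bx-\by)=\int_0^{\pi\rho^2/r^2}e^{-v}\dd v$ and integrate in $r$ first. This
gives $\int_0^\infty(\pi\rho^2/v)^{\alpha/2}e^{-v}\dd v$, which is the right-hand
side.

For \eqref{eq:g2}, the parallelogram law shows that the integrand equals
$G_h(\bx-\by)\,G_{h/2}\big(\bz-\frac{\bx+\by}2\big)$. The second factor has
integral $(h/2)^{d+1}$.

For \eqref{eq:g3}, let $\theta$ be the angle between $\bx$ and $\bu$, and now put
$\rho:=\|\bx-\bu\|=2\sin\frac\theta2$. Then $\sin\theta\dd\theta=\rho\dd\rho$ and
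$\sin\theta\le\rho$. As $d\ge2$, it follows that
\begin{equation*}
\omega_d\,g(h)=\omega_{d-1}\int_0^\pi e^{-\pi\rho^2/h^2}\sin^{d-1}\theta\dd\theta
\le\omega_{d-1}\int_0^\infty e^{-\pi\rho^2/h^2}\rho^{d-1}\dd\rho.
\end{equation*}
The right-hand side is $\int_{\R^d}e^{-\pi\|\mathbf w\|^2/h^2}\dd\mathbf w=h^d$.
\end{proof}

\end{document}
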